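\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\adh}{adh}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}

\title{A short proof of duality for tree-cut decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

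\begin{document}
\maketitle

\begin{abstract}
Bo\.zyk, Defrain, Okrasa, and Pilipczuk measure a tree-cut decomposition by its
adhesion-width and its bag-width, and show that suitable brambles and tangles are
exactly the obstructions to keeping both small. We give a short, self-contained
proof of this theorem. The analysis of the cactus of $3$-edge-connected components
is replaced by the observation that a smallest immersed obstruction is
$3$-edge-connected, and the rerouting of edge-disjoint paths is replaced by one
application of submodularity. We also point out a small correction to the
definition of a tangle, needed when the adhesion-order is $1$ or $2$.

\medskip
\noindent\textbf{Keywords:} tree-cut width, immersions, duality, brambles, tangles,
submodularity
\end{abstract}

\section{Introduction}\label{sec:intro}

One says that $H$ is an \emph{immersion} of a graph $G$ when the vertices of $H$ can
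be represented by distinct vertices of $G$, and its edges by edge-disjoint paths
between the appropriate representatives. The width parameter that goes with this
relation is \emph{tree-cut width}. It is due to Wollan~\cite{Wol15}, who showed that
it is large precisely when a large wall can be immersed. The underlying
decompositions distribute the vertices of $G$ among the nodes of a tree, so that each
edge of the tree defines an edge cut of $G$. Cuts with at most two edges, called
\emph{thin}, are treated as an exception, both in Wollan's definition and in its
reformulation by Giannopoulou et al.~\cite{GPRTW16}.

For treewidth, an exact description of the obstructions is provided by the bramble
theorem of Seymour and Thomas~\cite{ST93}. Its proof was later recast in terms of
partitions by Amini, Mazoit, Nisse, and Thomass\'e~\cite{AMNT09}, and simplified by
Lyaudet, Mazoit, and Thomass\'e~\cite{LMT10} and by Mazoit~\cite{Maz13}. Diestel and
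Oum~\cite{DO21} developed a general theory of such dualities for tangles.

Bo\.zyk, Defrain, Okrasa, and Pilipczuk~\cite{BDOP22} found a counterpart for
tree-cut decompositions. They introduced two width measures whose maximum yields a
parameter functionally equivalent to tree-cut width, together with matching notions
of brambles and tangles. Their main theorem asserts the equivalence of the following:
\begin{itemize}[nosep]
\item some bramble in $G$ has adhesion-order $\geq a$ and bag-order $\geq b$;
\item some tangle in $G$ has adhesion-order $\geq a$ and bag-order $\geq b$;
\item every tree-cut decomposition of $G$ has adhesion-width $\geq a$ or bag-width
$\geq b$.
\end{itemize}
The difficult part is to construct a bramble. The proof in~\cite{BDOP22}, which is
the only one we know of, does this in two stages. The first shows that the
$3$-edge-connected components of $G$ form a cactus, equips each component with a
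torso, and assembles decompositions of all the torsos along a spanning forest of the
cactus. This requires following every edge of $G$ through the assembled tree. The
second stage runs Mazoit's argument inside one torso. There, two decompositions are
combined, and the adhesions of the result are bounded by following edges along a
family of paths supplied by Menger's theorem.

\paragraph*{Our contribution.}
We give a proof that never follows an edge through a decomposition. It rests on two
observations.
\begin{itemize}
\item \emph{A smallest immersion of $G$ with no decomposition of the required widths
is $3$-edge-connected} (Lemma~\ref{lem:thin}). Given a thin cut, we merge each side
into a vertex of the other and join decompositions of the two resulting graphs by one
edge. This leaves every existing adhesion unchanged. The observation replaces the
whole first stage: we need no quotient graph, cactus, or torso, nor the monotonicity
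of the widths under immersions.
\item \emph{In a $3$-edge-connected graph, the size of the adhesion of a node is half
a sum of cut sizes} (identity~\eqref{eq:sum}). Submodularity bounds the summands one
at a time, so no paths are needed in the second stage (Lemma~\ref{lem:exchange}). The
identity treats a bag just like the other parts seen from its node. Hence we can also
drop the ``good'' decompositions and ``petals'' of~\cite{BDOP22}, which serve to keep
large bags at the leaves.
\end{itemize}
The argument covers all positive $a$ and $b$ at once. For $a\leq 2$ the statement
about tangles in~\cite{BDOP22} is false as written, and we prove it with a corrected
definition; see Remark~\ref{rem:small}. For $a\geq 3$ nothing is changed.

Several ingredients are borrowed. The choice of a minimal upward-closed family comes
from~\cite{LMT10,Maz13} and is also used in~\cite{BDOP22}. Using submodularity in
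place of Menger's theorem is the approach of~\cite{AMNT09}, which adapts a method of
Robertson and Seymour~\cite{RS91}. The particular uncrossing with a minimum cut that
we use appears in~\cite[Section~5]{LMT10}, and is a case of shifting in the sense
of~\cite{DO21}. Joining two decompositions by an edge is how Wollan~\cite{Wol15}
handles edge sums, and splitting a graph along thin cuts is a familiar reduction for
immersions; see for instance~\cite{Liu20}. The two easy implications are proved
essentially as in~\cite{BDOP22}. No result of these papers is assumed below.

\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:objects} defines the
three kinds of objects and states the theorem, which is proved in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Partitions.}
A \emph{near-partition} of a set is an indexed family of disjoint, possibly empty
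subsets that cover it.

\paragraph*{Graphs.}
Graphs are finite, undirected, and loopless. They have at least one vertex and may
have parallel edges. For $X\subseteq V(G)$, let $\delta(X)=\delta_G(X)$ be the set of
edges with exactly one endpoint in $X$, and put $d(X)=|\delta(X)|$. The function $d$
is invariant under complementation, and it is \emph{submodular}:
\[
  d(X\cap Y)+d(X\cup Y)\leq d(X)+d(Y),
\]
as one sees by comparing the contributions of a single edge to the two sides.

A \emph{separation} is a near-partition $\{A,B\}$ of $V(G)$ into two \emph{sides}.
Its \emph{order} is $d(A)$. It is \emph{thin} if $d(A)\leq 2$, and \emph{bold}
otherwise. A set $A$ \emph{splits} a set $K$ if both $K\cap A$ and $K\setminus A$ are
non-empty. For a family $\cA$ of vertex sets, we write
\[
  \partial(\cA)=\bigcup\{\delta(A)\colon A\in\cA,\ d(A)\geq 3\}.
\]

\paragraph*{$3$-edge-connectedness.}
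A set $K\subseteq V(G)$ is \emph{$3$-edge-connected in $G$} if $d(A)\geq 3$ for every
$A\subseteq V(G)$ that splits $K$. (This is the cut form of the usual definition by
three edge-disjoint paths.) The graph $G$ is \emph{$3$-edge-connected} if $V(G)$ is.
In particular, a one-vertex graph qualifies.

\paragraph*{Immersions.}
A graph $H$ is an \emph{immersion} of $G$ if, after renaming vertices, we have
$V(H)\subseteq V(G)$ and there are pairwise edge-disjoint paths $P_e$ in $G$, for
$e\in E(H)$, such that $P_e$ has the same endpoints as $e$. This relation is
transitive: substituting paths for the edges of edge-disjoint paths gives
edge-disjoint walks, and these can be shortened to paths.

\section{Objects}\label{sec:objects}

Throughout this section $G$ is a graph with vertex set $V$. The definitions are those
of~\cite{BDOP22}, apart from the point explained in Remark~\ref{rem:small}.

\subsection{Tree-cut decompositions}

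A \emph{tree-cut decomposition} $\cT$ of $G$, or \emph{decomposition} for short,
consists of a tree $T$ and a near-partition $(X_t)_{t\in V(T)}$ of $V$ into
\emph{bags}. For an edge $st$ of $T$, the unions of the bags in the two components of
$T-st$ form a separation $\{A,B\}$, and the \emph{adhesion} of $st$ is $\delta(A)$.
For a node $t$, the union of the bags in a component of $T-t$ is called a
\emph{branch} at $t$. Let $\cA_t$ be the family of branches at $t$. The
\emph{adhesion} of $t$ is $\adh(t)=\partial(\cA_t)$. In words, it is the union of
those adhesions of edges incident to $t$ that have size at least $3$.

\begin{definition}[Widths]
The \emph{adhesion-width} of $\cT$ is $\max_t|\adh(t)|$, and its \emph{bag-width} is
$\max_t|X_t|$.
\end{definition}

\subsection{Brambles}

A \emph{slab} is a pair $(J,K)$, where $J$ is a connected subgraph of $G$ and the
\emph{core} $K\subseteq V(J)$ is non-empty and $3$-edge-connected in $G$. A set
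$F\subseteq E(G)$ \emph{disconnects} the slab if $K$ meets at least two components of
$J-F$.

\begin{definition}[Brambles]
A \emph{bramble} is a set of slabs whose cores pairwise intersect. Its
\emph{adhesion-order} is the least size of an edge set that disconnects all its
slabs, and its \emph{bag-order} is the least size of one of its cores. The minimum of
the empty set is taken to be $+\infty$.
\end{definition}

\subsection{Tangles}

Let $a,b$ be positive integers, and let $\cS_a$ be the set of separations that have
order $<a$ or are thin. An \emph{orientation} of $\cS_a$ is a set obtained by choosing
one of the ordered pairs $(A,B)$ and $(B,A)$ for each $\{A,B\}\in\cS_a$. A set
$\sigma$ of such pairs is \emph{consistent} if $B\cap D\neq\emptyset$ for all
$(A,B),(C,D)\in\sigma$. It is a \emph{star} if it is non-empty and consistent, and
$A\cap C=\emptyset$ for all distinct $(A,B),(C,D)\in\sigma$.

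\begin{definition}[Tangles]
An \emph{$(a,b)$-tangle} is a consistent orientation of $\cS_a$ that includes no star
$\sigma$ satisfying
\begin{equation}\label{eq:star}
  \bigl|\partial(\{A\colon (A,B)\in\sigma\})\bigr|<a
  \qquad\text{and}\qquad
  \Bigl|\bigcap\{B\colon (A,B)\in\sigma\}\Bigr|<b.
\end{equation}
Its \emph{adhesion-order} is $a$ and its \emph{bag-order} is $b$.
\end{definition}

If $a'\geq a$ and $b'\geq b$, then every $(a',b')$-tangle restricts to an
$(a,b)$-tangle.

\subsection{Main result}

\begin{theorem}[\cite{BDOP22}]\label{thm:main}
Let $G$ be a graph and let $a,b$ be positive integers. Then these three statements
are equivalent:
\begin{enumerate}[label=\textup{(A\arabic*)},ref=\textup{(A\arabic*)},leftmargin=*]
\item\label{s:bramble} some bramble in $G$ has adhesion-order $\geq a$ and bag-order
$\geq b$;
\item\label{s:tangle} some tangle in $G$ has adhesion-order $\geq a$ and bag-order
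$\geq b$;
\item\label{s:decomp} no tree-cut decomposition of $G$ has both adhesion-width $<a$
and bag-width $<b$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:small}
In the arXiv version of~\cite{BDOP22}, the set $\cS_a$ contains only the separations
of order $<a$. This agrees with our definition when $a\geq 3$. When $a\leq 2$, it
makes the implication \ref{s:tangle}$\Rightarrow$\ref{s:decomp} false. Indeed, let
$G$ be a triangle and let $b=2$. The only separation of order $<a$ is
$\{\emptyset,V\}$, so $\{(\emptyset,V)\}$ is an $(a,2)$-tangle in that sense. Yet a
three-node path with singleton bags is a decomposition of adhesion-width $0$ and
bag-width $1$.

Nothing else is affected. Statements \ref{s:bramble} and \ref{s:decomp} do not
involve $\cS_a$, and a tangle in our sense restricts to one in the original sense.
Hence Theorem~\ref{thm:main} also gives
\ref{s:bramble}$\Leftrightarrow$\ref{s:decomp}$\Rightarrow$\ref{s:tangle} under the
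original definition, for all $a$ and $b$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $a$ and $b$. Call a decomposition \emph{narrow} if its adhesion-width is $<a$.
Call a graph \emph{decomposable} if it has a narrow decomposition of bag-width $<b$.
We begin with the easy implications \ref{s:bramble}$\Rightarrow$\ref{s:tangle} and
\ref{s:tangle}$\Rightarrow$\ref{s:decomp}. We then prove two gluing lemmas and use
them to close the cycle.

\subsection{From a bramble to a tangle}

\begin{proof}[Proof of \ref{s:bramble}$\Rightarrow$\ref{s:tangle}]
Take a bramble as in \ref{s:bramble}. If a family $\cA$ of vertex sets satisfies
$|\partial(\cA)|<a$, then some core is split by no member of $\cA$. Indeed, take a
slab $(J,K)$ of the bramble that $\partial(\cA)$ does not disconnect. If $A\in\cA$
split $K$, then we would have $d(A)\geq 3$, so $\delta(A)\subseteq\partial(\cA)$, and
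the slab would be disconnected.

For $\{A,B\}\in\cS_a$, this observation applied to $\cA=\{A\}$ shows that one side
contains a core. Only one side does, since cores intersect. Choose $(A,B)$ if that
side is $B$, and $(B,A)$ otherwise. The resulting orientation is consistent, again
because cores intersect. Suppose it includes a star $\sigma$ satisfying the first
inequality of~\eqref{eq:star}. By the observation, some core $K$ lies on one side of
each $(A,B)\in\sigma$, and this side must be $B$. As $|K|\geq b$, the second
inequality fails. So the orientation is an $(a,b)$-tangle.
\end{proof}

\subsection{From a tangle to the non-existence of a decomposition}

\begin{proof}[Proof of \ref{s:tangle}$\Rightarrow$\ref{s:decomp}]
Let $\cL$ be an $(a,b)$-tangle, and consider a narrow decomposition of $G$ with tree
$T$. The separation defined by an edge $st$ of $T$ is thin or has order at most
$|\adh(t)|<a$, so it belongs to $\cS_a$. If $\cL$ orients it as $(A,B)$, direct $st$
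towards the component of $T-st$ that holds $B$. Since $T$ is a finite tree, some node
$t$ has no outgoing edge. Consistency forces $(\emptyset,V(G))\in\cL$, so
\[
  \sigma=\{(A,V(G)\setminus A)\colon A\in\cA_t\text{ or }A=\emptyset\}
\]
is a star included in $\cL$. The two quantities in~\eqref{eq:star} are $|\adh(t)|$
and $|X_t|$. The first is $<a$, hence $|X_t|\geq b$.
\end{proof}

\subsection{Two gluing lemmas}

The first lemma disposes of thin separations.

\begin{lemma}\label{lem:thin}
Suppose that $H$ is not decomposable, but every immersion of $H$ with fewer vertices
is. Then $H$ is $3$-edge-connected.
\end{lemma}

\begin{proof}
Suppose not. Among the separations of $H$ with two non-empty sides, let $\{U_1,U_2\}$
have minimum order; it is thin. Pick $u_1\in U_1$ and $u_2\in U_2$, taking the
endpoints of an edge $e\in\delta(U_1)$ if there is one. For $i\in\{1,2\}$, obtain
$H_i$ from $H$ by merging all vertices outside $U_i$ into $u_i$ and deleting loops.
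The remaining edges keep their names, so
\begin{equation}\label{eq:same}
  \delta_{H_i}(X)=\delta_H(X)\qquad\text{for all }X\subseteq U_i\setminus\{u_i\}.
\end{equation}

We check that $H_i$ is an immersion of $H$. Since $e$, if it exists, becomes a loop,
$H_i$ consists of $H[U_i]$ and at most one further edge, which comes from a second
edge $f\in\delta(U_1)$. If this further edge is present, then $H$ has no bridge, by
the choice of $\{U_1,U_2\}$. Thus $e$ lies on a cycle, which crosses the separation
exactly at $e$ and $f$. This cycle contains a path from $u_i$ to the endpoint of $f$
in $U_i$ that uses no edge of $H[U_i]$. We let this path represent $f$, and let every
edge of $H[U_i]$ represent itself.

By assumption, $H_i$ therefore has a narrow decomposition of bag-width $<b$, say with
tree $T_i$. Let $t_i$ be the node whose bag contains $u_i$. Joining $T_1$ and $T_2$ by
the edge $t_1t_2$ gives a decomposition of $H$. Every edge $g$ of $T_i$ keeps its
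adhesion by~\eqref{eq:same}, applied to the union $X$ of the bags in the component of
$T_i-g$ that avoids $t_i$. The new edge has adhesion $\delta_H(U_1)$, of size at most
$2$. So every node keeps both its bag and its adhesion, and $H$ is decomposable, a
contradiction.
\end{proof}

Now consider a node $t$ in a decomposition of a $3$-edge-connected graph. Let $\cP_t$
be the near-partition of the vertex set formed by $X_t$ and the branches at $t$. In
such a graph $d(A)\leq 2$ implies $\delta(A)=\emptyset$. Therefore $\adh(t)$ consists
of all edges whose endpoints lie in different members of $\cP_t$, and
\begin{equation}\label{eq:sum}
  |\adh(t)|=\frac12\sum_{X\in\cP_t}d(X).
\end{equation}

The second lemma uses this identity to eliminate two disjoint bags.

\begin{lemma}\label{lem:exchange}
Let $H$ be $3$-edge-connected. For $i\in\{1,2\}$, let $\cT_i$ be a narrow
decomposition of $H$, and let $t_i$ be a node of $\cT_i$ with bag $C_i$. If
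$C_1\cap C_2=\emptyset$, then $H$ has a narrow decomposition in which every non-empty
bag is contained in the bag of a node of $\cT_1$ other than $t_1$, or of a node of
$\cT_2$ other than $t_2$.
\end{lemma}

\begin{proof}
Choose a separation $\{U_1,U_2\}$ of minimum order subject to $C_1\subseteq U_1$ and
$C_2\subseteq U_2$. Fix $i\in\{1,2\}$. If $X\supseteq C_i$, then
$C_i\subseteq X\cap U_i\subseteq U_i$, so $d(X\cap U_i)\geq d(U_i)$ by this choice.
Submodularity now gives the first of the inequalities
\begin{equation}\label{eq:shift}
  d(X\cup U_i)\leq d(X)\ \text{ if }C_i\subseteq X,
  \qquad
  d(X\setminus U_i)\leq d(X)\ \text{ if }C_i\cap X=\emptyset.
\end{equation}
The second is the first applied to the complement of $X$.

Obtain $\cT_i'$ from $\cT_i$ by moving all vertices of $U_i$ to the bag of $t_i$, which
thus becomes exactly $U_i$. At any node $t$, the member $X$ of $\cP_t$ that includes
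the bag of $t_i$ turns into $X\cup U_i$. Every other member $X$ is disjoint from $C_i$
and turns into $X\setminus U_i$. By~\eqref{eq:sum} and~\eqref{eq:shift}, $\cT_i'$ is
narrow.

Take disjoint copies of the trees of $\cT_1'$ and $\cT_2'$, join them by the edge
$t_1t_2$, and empty the bags of $t_1$ and $t_2$. The bags of the first tree now form a
near-partition of $U_2$, and those of the second form a near-partition of $U_1$. So
this is a decomposition of $H$, and its bags are as required. Seen from a node $t$ of
$\cT_i'$, the set $U_i$ has merely moved from $t_i$ to the far side of the new edge.
Hence $\cP_t$ is unchanged, except that it gains an empty member when $t=t_i$.
By~\eqref{eq:sum}, the decomposition is narrow.
\end{proof}

\subsection{From the non-existence of a decomposition to a bramble}

\begin{proof}[Proof of \ref{s:decomp}$\Rightarrow$\ref{s:bramble}]
Assume that $G$ is not decomposable. Among the immersions of $G$ that are not
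decomposable, choose $H$ with the fewest vertices. We regard $V(H)$ as a subset of
$V(G)$, and let $P_e$, for $e\in E(H)$, be the paths of the immersion. By
transitivity and Lemma~\ref{lem:thin}, $H$ is $3$-edge-connected. Consequently $V(H)$
is $3$-edge-connected in $G$: if $A\subseteq V(G)$ splits $V(H)$, then at least three
edges $e$ of $H$ have exactly one endpoint in $A$, and their paths $P_e$ contain
distinct edges of $\delta_G(A)$.

Let $\cF$ be an inclusion-wise minimal family of subsets of $V(H)$ such that
\begin{enumerate}[label=(\roman*),ref=(\roman*),nosep]
\item\label{p:size} every member of $\cF$ has size at least $b$;
\item\label{p:up} $\cF$ is closed under taking supersets within $V(H)$; and
\item\label{p:hit} every narrow decomposition of $H$ has a bag in $\cF$.
\end{enumerate}
Such a family exists: as $H$ is not decomposable, the family of all subsets of size at
least $b$ has these three properties. Note that $\emptyset\notin\cF$.

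\begin{claim}\label{cl:meet}
Any two members of $\cF$ intersect.
\end{claim}

\begin{proof}
Otherwise $\cF$ has two disjoint inclusion-wise minimal members $C_1$ and $C_2$. The
family $\cF\setminus\{C_i\}$ satisfies \ref{p:size} and \ref{p:up}, so it violates
\ref{p:hit}. Hence there is a narrow decomposition $\cT_i$ of $H$ in which exactly one
node $t_i$ has its bag in $\cF$, and this bag is $C_i$. Apply
Lemma~\ref{lem:exchange}. Every bag of the resulting narrow decomposition is empty or
is contained in a set that does not belong to $\cF$. By \ref{p:size} and \ref{p:up},
none of these bags belongs to $\cF$, contrary to \ref{p:hit}.
\cqed\end{proof}

Let $\cB$ consist of all pairs $(J,K)$ such that $K\in\cF$ and $J$ is a connected
subgraph of $G$ containing $K$. These pairs are slabs, since $V(H)$ is
$3$-edge-connected in $G$. By Claim~\ref{cl:meet} and \ref{p:size}, $\cB$ is a bramble
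of bag-order $\geq b$.

To bound the adhesion-order, let $F\subseteq E(G)$ with $|F|<a$. Let $F'$ be the set
of edges $e$ of $H$ such that $P_e$ uses an edge of $F$. The paths are edge-disjoint,
so $|F'|<a$. Form a decomposition of $H$ from a central node with an empty bag by
attaching one leaf for each component of $H-F'$, with the vertex set of that component
as its bag. All adhesions are contained in $F'$, so this decomposition is narrow. By
\ref{p:hit}, some component of $H-F'$ has its vertex set $K$ in $\cF$. The paths $P_e$
of the edges of this component avoid $F$, so $K$ lies in a single component $J$ of
$G-F$. Then $(J,K)$ is a slab of $\cB$ that $F$ does not disconnect. Hence $\cB$ has
adhesion-order $\geq a$.
\end{proof}

\end{document}
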